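# Online Ramsey games on random graphs are local

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of $K_n$ arrive in random order and must be coloured immediately with $r$ colours, avoiding a monochromatic copy of $F$. We prove that, for every $F$ and $r$, optimal play lasts $n^{2-1/m^*+o(1)}$ steps, where $m^*$ is the online Ramsey density of a deterministic Builder–Painter game. If $m^*$ is rational, the threshold is exactly $n^{2-1/m^*}$. Moreover, $m^*$ is computable. This answers a question of Belfrage, Mütze and Spöhel, up to the $o(1)$ in general and exactly in the rational case. The results hold for every finite family of forbidden coloured uniform hypergraphs.

## 1. Introduction

In the *online Ramsey game*, the edges of $K_n$ are revealed in uniformly random order. Painter gives each edge one of $r\ge2$ colours on arrival, and loses when a monochromatic $F$ appears. A function $N_0(n)$ is a *threshold* if she can asymptotically almost surely (a.a.s.) survive any $N\ll N_0$ steps, while every strategy a.a.s. fails within any $N\gg N_0$ steps.

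Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [4] introduced this game together with its two-round variant. Alon, Morris and Samotij [1], who study the two-round game for triangles, note that a full understanding of the online game for all graphs and all numbers of colours "remains elusive". That is the problem addressed here.

### Previous results

Write
$$m(F)=\max_{H\subseteq F}\frac{e(H)}{v(H)},\qquad m_2(F)=\max_{H\subseteq F,\ v(H)>2}\frac{e(H)-1}{v(H)-2},$$
$$\gamma_1(F)=m(F),\qquad \gamma_j(F)=\max_{H\subseteq F,\ e(H)\ge1}\frac{e(H)}{v(H)-2+1/\gamma_{j-1}(F)}.$$
The strongest earlier results known to me are the following.

* For $F=K_3$ and $r=2$, the threshold is $n^{4/3}$ [4].
* Marciniszyn, Spöhel and Steger [6] proved that, if $F$ contains a cycle, Painter can a.a.s. survive any $N\ll n^{2-1/\gamma_r(F)}$ steps. They showed [7] that this is tight for $r=2$ provided that
$$m_2(F-e_0)\le\gamma_2(F)\quad\text{for some edge }e_0.\tag{1}$$
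* Noever [9] proved tightness for all $r$ when $F$ is also 2-balanced. This covers cliques and cycles.
* Belfrage, Mütze and Spöhel [3] considered a deterministic game. An adversary, Builder, chooses a finite vertex set and presents edges adaptively, keeping $m(G)\le d$. The *online Ramsey density* $m^*$ is the infimum of the $d$ for which he can force Painter to lose. They showed that a win for Builder bounds the random threshold by $n^{2-1/d}$. They proved that the best such bound is tight for forests, and asked whether it is always tight.
* Mütze, Rast and Spöhel [8] solved the analogous problem for *vertex* colourings.

For general $F$, even the existence of a threshold exponent was open, as far as I know.

### New results

Fix $h\ge2$. From now on, *graph* means finite $h$-uniform hypergraph. Let $\mathcal F$ be a finite family of $r$-edge-coloured graphs, each with at least one edge and no isolated vertices. Painter loses when a colour-preserving copy of a member of $\mathcal F$ appears. Define both games and $m^*=m^*(\mathcal F)$ as above. When $\mathcal F$ consists of the monochromatic copies of $F$, write $m^*(F,r)$. This is finite by Ramsey's theorem.

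**Theorem 1.** *Suppose $m^*<\infty$.*

1. *For every $\varepsilon>0$, Painter can a.a.s. survive $n^{h-1/m^*-\varepsilon}$ steps of the random game, and every strategy a.a.s. fails within $n^{h-1/m^*+\varepsilon}$ steps.*
2. *If $m^*$ is rational, then the infimum defining it is attained, and $n^{h-1/m^*}$ is a threshold.*
3. *There is an algorithm which, given $r$, $\mathcal F$ and a rational $d>0$, decides whether $m^*<d$, $m^*=d$ or $m^*>d$.*

The main step is a deterministic theorem. Fix $d=a/b$, with $a,b$ positive integers. Call $G$ *legal* if $m(G)\le d$ (the *weak version*), or if $m(G)<d$ (the *strict version*). Put
$$f=\max_{F\in\mathcal F}e(F),\qquad L=fr^{ha}+1,\qquad M=L^{ha}.$$
Call $G$ *locally legal* if all its subgraphs with at most $M$ edges are legal.

**Theorem 2 (Locality).** *In either version, suppose Builder cannot win while keeping the graph legal. Then Painter has a polynomial-time strategy that avoids $\mathcal F$, on any number of vertices, for as long as the graph is locally legal. Moreover, it is decidable whether Builder can win.*

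The method also gives explicit results. Let $m_h(F)$ be the maximum of $(e(H)-1)/(v(H)-h)$ over $H\subseteq F$ with $v(H)>h$.

**Corollary 3.** *If $F$ is not a matching, then $m^*(F,r)<m_h(F)$ for every $r$.*

Thus, for every ordinary graph containing a cycle, the online game ends polynomially before the offline Ramsey threshold $n^{2-1/m_2(F)}$ of Rödl and Ruciński [10]. For triangles this is due to Balogh and Butterfield [2].

**Corollary 4.** *Let $h=2$. If $F$ contains a cycle and satisfies (1), then $n^{2-1/\gamma_r(F)}$ is a threshold for every $r\ge 2$.*

This removes the balancedness assumption from Noever's theorem, and the proof uses neither regularity nor containers.

I do not prove that $m^*$ is always rational. If irrational values occur, Theorem 1 determines the threshold for them only up to a factor $n^{o(1)}$.

**Method and credit.** From Builder's inability to win, we extract a class of coloured graphs closed under a strong gluing operation (Section 4). Painter then partitions the graph into bounded clusters and keeps their small subgraphs embeddable in this class (Section 5). The closed sets of Section 2 are standard in the work of Shelah and Spencer and of Hrushovski. The game in Section 3 is a partite variant of the survival game of Kierstead and Konjevod [5]. Proposition 11 is the upper bound of [3], reproved in the present generality.

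## 2. Closed and free sets

In Sections 2–5, fix $d=a/b$ and one of the two versions. Put
$$\mu(J)=a\,v(J)-b\,e(J).$$
Let $\kappa=0$ in the weak version and $\kappa=1$ in the strict version. A graph is legal exactly when $\mu(J)\ge\kappa$ for each subgraph $J$ with at least one vertex. We identify a vertex set with an edgeless graph, and an edge set with the graph it spans.

Write $J[U]$ for the subgraph of $J$ induced by $V(J)\cap U$. A set $U\subseteq V(G)$ is

* *closed* in $G$ if $\mu(J)\ge\mu(J[U])$ for all $J\subseteq G$;
* *free* in $G$ if $\mu(J)\ge a|V(J)\cap U|$ for all $J\subseteq G$.

A set is free exactly when it is closed and spans no edge. Subsets of free sets are free. Deleting isolated vertices leaves a closed set.

**Lemma 5.**

(a) *If $U'$ is closed in $G$ and $U$ is closed in $G[U']$, then $U$ is closed in $G$.*

(b) *If $U$ is closed in $G_1$ and $V(G_1)\cap V(G_2)\subseteq U$, then $U^+=U\cup V(G_2)$ is closed in $G_1\cup G_2$.*

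(c) *If, in (b), both $G_1$ and $(G_1\cup G_2)[U^+]$ are legal, then so is $G_1\cup G_2$.*

*Proof.* Part (a) is immediate. For (b), the vertices and edges lost in passing from $J$ to $J[U^+]$ are exactly those lost in passing from $J\cap G_1$ to $(J\cap G_1)[U]$. For (c), a nonempty subgraph $J$ either lies in $G_1$ or meets $U^+$. In the latter case, $\mu(J)\ge\mu(J[U^+])\ge\kappa$. ∎

## 3. A survival game

Let $V_1,\dots,V_s$ be disjoint sets of size $R$, whose elements are initially *alive*. Let $\sigma:\mathbb Z_{\ge0}\to\mathbb Z_{\ge1}$. Presenter and Chooser play $T$ rounds.

In a round followed by exactly $j$ further rounds, Presenter offers sets $P_i\subseteq V_i$, each consisting of $\sigma(j)$ live elements. Chooser selects a tuple in $P_1\times\dots\times P_s$. This tuple becomes *marked*, and all other offered elements die.

**Lemma 6.** *For all $s,w\ge1$ and all $\sigma$, there are $R,T$ such that Presenter can ensure the following. At the end there are sets $W_i\subseteq V_i$, each of $w$ live elements, with every tuple in $W_1\times\dots\times W_s$ marked.*

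We need only constant $\sigma$, but the induction requires the general statement.

*Proof.* For $s=1$, offer $w$ disjoint sets. Let $s\ge2$, and assume the lemma for $s-1$.

*Step 1: a fan.* We claim that for $q\ge1$ and $j\ge0$ there are $\rho(q,j)$ and $\tau(q,j)$ with the following property. Suppose Presenter has live sets $U_i\subseteq V_i$ of size $\rho(q,j)$, and a block of $\tau(q,j)$ rounds followed by exactly $j$ further rounds. Playing inside the $U_i$, he can obtain a live tuple $x\in U_1\times\dots\times U_{s-1}$ and $q$ live elements $z\in U_s$ with every $(x,z)$ marked.

Set $R_0=1$ and $j_0=j$. For $l=1,\dots,q$, apply the induction hypothesis with target size $R_{l-1}$ and size function $\sigma(j_{l-1}+\cdot)$. Call the resulting parameters $R_l,T_l$, and put $j_l=j_{l-1}+T_l$.

Play these games on the first $s-1$ coordinates in the order $l=q,\dots,1$, starting each afresh on the sets won in the preceding game. In the last coordinate, always offer elements not previously offered in this block. For large enough $\rho(q,j)$ there are enough elements. The final tuple $x$ was selected in each of the $q$ games, each time with a different $z$. These $z$ were never offered again, so they are alive. This proves the claim.

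*Step 2: a common reservoir.* Define
$$q_0=w,\quad u_0=0,\qquad q_{i+1}=\rho(q_i,u_i),\quad u_{i+1}=u_i+\tau(q_i,u_i).$$
Apply the induction hypothesis with target $w$ and size function $\sigma'(i)=q_{i+1}$, obtaining $R',T'$. Take $T=u_{T'}$ and $R=\max(R',q_{T'})$.

Presenter simulates this $(s-1)$-partite game. When $i$ simulated rounds remain, he holds a live reservoir in $V_s$ of size $q_i$. To simulate a round followed by $i$ more, he applies Step 1, with parameters $(q_i,u_i)$, to the offered sets and the reservoir. He treats $x$ as Chooser's answer and replaces the reservoir by the $q_i$ elements obtained.

Elements alive in the simulation are really alive. Since the reservoirs are nested, every tuple marked in the simulation forms a marked $s$-tuple with each of the $w$ elements of the final reservoir. ∎

## 4. A class closed under gluing

**Proposition 7.** *Suppose Builder cannot win while keeping the graph legal. Then there is a class $\mathcal C$ of coloured graphs with vertices in $\mathbb R$, invariant under order-preserving isomorphisms, with these properties.*

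**(C1)** *Every edgeless graph belongs to $\mathcal C$, and every member of $\mathcal C$ is $\mathcal F$-free.*

**(C2)** *If $X\in\mathcal C$ and $e\subseteq V(X)$ is a non-edge with $X+e$ legal, then $X+e\in\mathcal C$ for some colour on $e$.*

**(C3)** *If $X,Y\in\mathcal C$ and $V(X)\cap V(Y)$ is free in $X$, then $X\cup Y\in\mathcal C$.*

*Proof.* We first construct a class $\mathcal C_0$ with vertices in $\mathbb N$ that satisfies (C1)–(C3), without invariance.

**Step 1: a maximal avoidable family.** Let Builder play on finite subsets of $\mathbb N\times\mathbb N$. The *fibre above $x$* consists of the vertices with first coordinate $x$. A *lift* of $X$ in a position $G$ is an induced subgraph with closed vertex set which the first-coordinate projection maps isomorphically onto $X$, preserving colours.

Call a family *unavoidable* if, on some finite board, Builder can legally force a position containing a lift of one of its members. Otherwise call it *avoidable*. Since the board is finite, every unavoidable family has a finite unavoidable subfamily.

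By assumption, the family of all coloured graphs containing a member of $\mathcal F$ is avoidable. By Zorn's lemma it extends to a maximal avoidable family $\mathcal A$. Let $\mathcal C_0$ be its complement. Then
$$X\in\mathcal C_0\iff\mathcal A\cup\{X\}\text{ is unavoidable}.\tag{2}$$
Property (C1) follows, since an edgeless graph has a lift on a suitable empty board.

For (C2), suppose every choice of colour puts $X+e$ in $\mathcal A$. Builder forces a lift of a member of $\mathcal A\cup\{X\}$. If it is a lift of $X$, he plays the edge corresponding to $e$. By Lemma 5(b,c), the move is legal and the vertex set of the lift stays closed. So $\mathcal A$ is unavoidable, a contradiction.

**Step 2: gluing.** Let $X,Y\in\mathcal C_0$, with $S=V(X)\cap V(Y)$ free in $X$. Choose $k$ so that $V(X)\cup V(Y)\subseteq[k]$ and the strategies $\Sigma_X,\Sigma_Y$ given by (2) both work on $[k]\times[k]$. We show that $\mathcal A\cup\{X\cup Y\}$ is unavoidable on a board with $k$ sufficiently large fibres.

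Builder maintains a set $W$ of *available* vertices, initially all of them. He also keeps a list of *attachments*, initially empty. An attachment is a coloured subgraph projecting isomorphically onto $X$, and its *roots* are its vertices above $S$. The invariant is:

> Each attachment meets $W$ exactly in its roots. Distinct attachments are disjoint outside $W$. The union $A$ of the edgeless graph $W$ and all attachments is an induced subgraph of the current position $G$, with closed vertex set.

To *detach* an attachment is to delete its non-root vertices. Since $S$ is free in $X$, Lemma 5(b) shows that detaching leaves a closed set whenever the attachment meets the rest of the graph only in its roots. Detaching all attachments from $A$ shows that $W$ is free in $G$.

In a *subgame*, Builder chooses $P\subseteq W$ with $k$ vertices in each fibre, and plays $\Sigma_X$ or $\Sigma_Y$ on $P$. This produces a graph $D$ on $P$ containing a lift $Z$. Since $P$ is free in $G$, Lemma 5 shows that all moves are legal and that $Z$ is also a lift in $G\cup D$. If $Z$ lifts a member of $\mathcal A$, Builder is done. So assume it lifts $X$ or $Y$, respectively.

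Discard from the list every attachment with a root in $P\setminus V(Z)$. We claim that
$$A'=(W\setminus P)\cup Z\cup\bigcup\{\text{remaining attachments}\}$$
is induced in $G\cup D$ and has closed vertex set. By Lemma 5(b), each of the following steps passes to a closed subset:

1. restrict $G\cup D$ to $V(A)$, obtaining $A\cup D$;
2. detach the discarded attachments;
3. delete $P\setminus V(Z)$.

For the last step, note that $V(Z)$ is closed in $D$ and that the remaining attachments meet $D$ only inside $V(Z)$. The claim follows by transitivity.

After a $\Sigma_X$-subgame, Builder adds $Z$ to the list and replaces $W$ by $W\setminus P$ together with the roots of $Z$. This restores the invariant. In the fibres above $S$, the subgame is precisely a round of the survival game with $\sigma\equiv k$, in which the roots of $Z$ are the selected tuple. An attachment is discarded only when one of its roots dies. Every other fibre loses $k$ available vertices.

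By Lemma 6, after boundedly many subgames Builder has $k$ available vertices above each element of $S$, such that every transversal is the root set of a listed attachment. (If $S=\emptyset$, one subgame suffices.) He now plays $\Sigma_Y$ on these vertices, together with $k$ available vertices from every other fibre.

The resulting lift $Y'$ contains the roots of some attachment $X'$. In $A'$, detach all the other attachments and delete the now isolated vertices of $W\setminus P$. What remains is $X'\cup Y'$, a lift of $X\cup Y$. By (2), this proves (C3).

**Step 3: invariance.** By the infinite Ramsey theorem, there are infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that, for coloured graphs on at most $j$ vertices of $I_j$, membership in $\mathcal C_0$ depends only on order type. Put a $j$-vertex coloured graph in $\mathcal C$ if its order-preserving images in $I_j$ belong to $\mathcal C_0$. Each instance of (C1)–(C3) involves finitely many vertices, so it follows by mapping them into a suitable $I_j$. ∎

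## 5. Proof of Theorem 2

Assume Builder cannot win, and fix $\mathcal C$ from Proposition 7. Edges arrive on the vertex set $[n]$, forming a locally legal graph.

### 5.1 Clusters

Painter maintains a partition of the edges into *clusters*. A collection of distinct clusters $K_1,\dots,K_\ell$, with $2\le\ell\le L$, is *mergeable* if
$$\mu(K_1\cup\dots\cup K_\ell)<\min_i\mu(K_i).$$
The partition is *stable* if no collection is mergeable.

A new edge $e$ first forms its own cluster. While a mergeable collection exists, Painter merges one whose union has the smallest $\mu$. Ties are broken lexicographically by the sorted arrival times of the edges in the union. The process ends with a stable partition, and does not depend on colours.

**Lemma 8.**

(a) *Every cluster $K$ satisfies $\kappa\le\mu(K)\le ha-b$ and $e(K)\le L^{ha-b-\mu(K)}\le M$.*

(b) *After $e$ arrives, its cluster $K$ consists of $\{e\}$ and some old clusters, each with $\mu$-value at least $\mu(K)+1$. All other clusters are unchanged.*

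(c) *Every nonempty union of at most $L$ of these constituents of $K$ has $\mu$-value at least $\mu(K)$.*

*Proof.* Part (a) holds for single edges. Consider a merge, and let $s\ge0$ be the least $\mu$-value of a participant. The union has $\mu\le s-1$ and at most $L^{ha-b-s+1}\le M$ edges. Local legality gives $\mu\ge\kappa$, and (a) follows by induction.

Since the old partition was stable, every merge involves the current cluster of $e$. Each merge lowers the integer $\mu$ below the values of all participants. This gives (b).

For (c), if the constituents in question are not mergeable, the $\mu$-value of their union is at least the least of their values, and hence at least $\mu(K)$. If they are mergeable, they were a candidate for the first merge. Their union then has $\mu$-value at least that of the first merged cluster, which is at least $\mu(K)$. ∎

### 5.2 Witnesses

Let $H$ be a coloured graph. An *$s$-witness* for $H$ is a graph $X\in\mathcal C$ containing $H$ as a coloured subgraph, such that $\mu(J)\ge s$ for every $J\subseteq X$ with at least one edge. A witness need not occur in the graph being played. Its existence depends only on $s$ and the order type of $H$.

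**Lemma 9.** *Let $K_1,\dots,K_\ell$, with $0\le\ell\le L$, be distinct clusters of a stable partition. Suppose each $H_j\subseteq K_j$ has a $\mu(K_j)$-witness. Then some $X\in\mathcal C$ contains $[n]\cup H_1\cup\dots\cup H_\ell$ and has the following property. For every $J\subseteq X$ there is $I\subseteq[\ell]$, nonempty if $J$ has an edge, such that*
$$\mu(J)\ge\mu(J^*),\qquad\text{where } J^*=(V(J)\cap[n])\cup\bigcup_{j\in I}K_j.\tag{3}$$

*Proof.* Order the clusters so that $\mu(K_1)\ge\dots\ge\mu(K_\ell)$, and choose witnesses $X_j$. By order invariance, we may perturb the vertices in $V(X_j)\setminus V(H_j)$ so that they are non-integers and these sets are pairwise disjoint. Put
$$Y_i=[n]\cup X_1\cup\dots\cup X_i.$$

We first prove (3) for $J\subseteq Y_i$, ignoring colours. Let $U=V(J)\cap[n]$ and $J_j=J\cap X_j$. Let $I$ consist of those $j\le i$ for which $J_j$ has an edge. Then
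$$
\begin{aligned}
\mu(J)&\ge a|U|+\sum_{j\le i}\bigl(\mu(J_j)-a|U\cap V(H_j)|\bigr)\\
&\ge a|U|+\sum_{j\in I}\bigl(\mu(K_j)-a|U\cap V(K_j)|\bigr)\ \ge\ \mu(J^*).
\end{aligned}
$$
The second inequality uses the witness property and the nonnegativity of the terms with $j\notin I$. The third holds because the clusters are edge-disjoint.

We now show that $Y_i\in\mathcal C$, by induction on $i$. The case $i=0$ is (C1). Let $J\subseteq Y_{i-1}$. Stability and the chosen ordering give
$$\mu(K_i)\le\mu(J^*\cup K_i)=\mu(J^*)+\mu(K_i)-a|V(J^*)\cap V(K_i)|.$$
Consequently,
$$\mu(J)\ge\mu(J^*)\ge a|V(J)\cap V(H_i)|.$$
Thus $V(H_i)=V(Y_{i-1})\cap V(X_i)$ is free in $Y_{i-1}$. In particular the two graphs share no edge, and (C3) gives $Y_i\in\mathcal C$. Take $X=Y_\ell$. ∎

### 5.3 The strategy

Call a coloured cluster $K$ *safe* if every set of at most $fr^{\mu(K)}$ of its edges has a $\mu(K)$-witness. This size bound is what makes the induction close: comparing $r$ colours multiplies the number of relevant edges by $r$, and the drop in $\mu$ at a merge pays for that factor.

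**Lemma 10.** *If all clusters are safe before $e$ arrives, then some colour on $e$ makes its new cluster $K$ safe.*

*Proof.* Let $s=\mu(K)$. Suppose that for every colour $c$ there is a set $E_c\subseteq K$ of at most $fr^s$ edges that has no $s$-witness when $e$ has colour $c$. Put $H=\bigcup_cE_c\setminus\{e\}$. Then
$$e(H)\le fr^{s+1}\le L-1.$$

Let $K_1,\dots,K_\ell$ be the old clusters containing edges of $H$, and let $H_j$ be the set of edges of $H$ in $K_j$. By Lemma 8(b), $e(H_j)\le fr^{\mu(K_j)}$. Hence $H_j$ has a $\mu(K_j)$-witness. Apply Lemma 9 to the old partition to obtain $X\in\mathcal C$ containing $[n]\cup H$.

By (3) and Lemma 8(c), every subgraph of $X$ with an edge has $\mu\ge s$. If $e$ is already an edge of $X$, with colour $c$, then $X$ is an $s$-witness for $E_c$, a contradiction.

Otherwise, let $J\subseteq X+e$ contain $e$. Apply (3) to $J-e$, which still contains the vertices of $e$. This gives
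$$\mu(J)\ge\mu\Bigl(\{e\}\cup\bigcup_{j\in I}K_j\Bigr)\ge s,$$
by Lemma 8(c), since $|I|+1\le L$. As $s\ge\kappa$, the graph $X+e$ is legal. By (C2), some colour $c$ puts it in $\mathcal C$. It is then an $s$-witness for $E_c$, again a contradiction. ∎

Painter always uses the least colour that makes the new cluster safe. Suppose a copy of a member of $\mathcal F$ appears. Its edges lie in at most $f$ clusters, and each such cluster $K$ contains at most $f\le fr^{\mu(K)}$ of them. By Lemma 9, the copy lies in a member of $\mathcal C$, contradicting (C1). So Painter never loses.

### 5.4 Finiteness and decidability

A *table* assigns a colour to each order type of a pair $(K,e)$, where $K$ is a set of at most $M$ edges, $e\in K$, and $K-e$ is coloured. There are finitely many tables. Each defines a polynomial-time strategy: update the clusters, then look up the colour.

The strategy above is given by a table. Since legal graphs are locally legal, Builder cannot win if and only if some table succeeds on every locally legal sequence.

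This condition can be checked in finite time. Suppose a table fails, and stop when a forbidden copy appears. Keep only the edges in the at most $f$ clusters containing edges of that copy. They form a locally legal subsequence of length at most $fM$.

Every earlier cluster is either wholly kept or wholly deleted. By induction, the subsequence produces exactly the same merges among kept edges. Indeed, each merge originally chosen is still available and still preferred, and a subfamily of a stable partition is stable. The table therefore assigns the same colours and fails again.

It is thus enough to test every table on the locally legal sequences of at most $fM$ edges on $[hfM]$. This proves Theorem 2. ∎

## 6. The random game

**Proposition 11** (cf. [3])**.** *If Builder wins with $m(G)\le d$, where $d>0$ is real, then every strategy a.a.s. loses the random game within any $N\gg n^{h-1/d}$ steps.*

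*Proof.* We may assume $N\le\binom nh$. Fix a winning Builder strategy on $k$ vertices with at most $T$ moves. Choose $p$ with $n^{-1/d}\ll p\ll N/n^h$.

Expose edges in $T$ rounds, each including every previously absent edge independently with probability $p$. List each round, and then the remaining edges, in uniformly random order. This produces a uniformly random ordering, and a.a.s. the rounds contain at most $N$ edges. Let $G_t$ be the coloured graph after round $t$.

We show by induction that, for some constant $c_t>0$, a.a.s. either Painter has lost by round $t$, or some position reached by Builder's strategy after $t$ moves has at least $c_tn^kp^t$ colour-preserving embeddings in $G_t$. The case $t=0$ is clear, and the case $t=T$ proves the proposition.

Suppose Painter has not lost, and let $B$ be such a position. It is $\mathcal F$-free, so Builder has a next move $e$. For an $h$-set $g$, let $w(g)$ count the colour-preserving embeddings of $B$ that map $e$ to $g$. Let $w'(g)\ge w(g)$ be the same count ignoring colours.

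Any $j$ specified edges lie in $G_t$ with probability at most $(tp)^j$. Hence, for each of the finitely many possible pairs $(B,e)$,
$$\mathbb E\sum_{g\in G_t}w'(g)=O(n^kp^{t+1})=o(n^kp^t).$$
Classifying pairs of embeddings by their intersection also gives
$$p\,\mathbb E\sum_gw'(g)^2=O\Bigl(\sum_{e\in J\subseteq B+e}\frac{(n^kp^{t+1})^2}{n^{v(J)}p^{e(J)}}\Bigr)=o\bigl((n^kp^{t+1})^2\bigr),$$
because $m(B+e)\le d$. By Markov's inequality, the corresponding $o(\cdot)$ bounds on the two sums hold a.a.s. for all $(B,e)$ simultaneously.

Condition on such an outcome of the first $t$ rounds. The sum of $w(g)$ over the edges of round $t+1$ has mean at least $(c_t-o(1))n^kp^{t+1}$ and variance at most $p\sum_gw(g)^2$. By Chebyshev's inequality, it is a.a.s. at least $c_tn^kp^{t+1}/2$. Some colour receives at least a $1/r$ share of this sum. So we may take $c_{t+1}=c_t/(2r)$. ∎

**Proof of Theorem 1.** For rational $d>0$, we claim that
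$$
\begin{aligned}
\text{Builder wins the strict version}&\iff m^*<d,\\
\text{Builder wins the weak version}&\iff m^*\le d.
\end{aligned}\tag{4}
$$
The first equivalence holds because a strategy on a finite board has finitely many positions. In the second, the forward implication is the definition of $m^*$.

Conversely, suppose Builder cannot win the weak version. Choose $d'>d$ so that $(d,d']$ contains no fraction with positive numerator at most $M$. Every graph with $m(G)\le d'$ is then locally legal. Theorem 2 gives $m^*\ge d'>d$, proving (4).

Part 3 now follows from Theorem 2. Also, by (4), a rational $m^*$ is attained. The upper bounds in parts 1 and 2 follow from Proposition 11.

For the lower bounds, take a rational $d\le m^*$ and $N\ll n^{h-1/d}$. By (4), Theorem 2 applies in the strict version. There are finitely many graphs $J$ without isolated vertices that satisfy $1\le e(J)\le M$ and $e(J)\ge d\,v(J)$. The expected number of copies of each among the first $N$ edges is at most
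$$n^{v(J)}\left(N\Big/\binom nh\right)^{e(J)}=o(1).$$
So the graph is a.a.s. locally legal, and Painter survives. For part 1, choose $d$ with $1/d<1/m^*+\varepsilon$. For part 2, take $d=m^*$. ∎

The proof of Proposition 11 allows Painter to see each whole round before colouring it. Thus, for rational $m^*$ and every sufficiently large fixed $T$, the $T$-round version of the game in [1], with equally dense rounds, has the same threshold as the online game.

## 7. Explicit consequences

**Proof of Corollary 3.** Take $d=m_h(F)>1/h$. Suppose Builder cannot win the strict version, and take $\mathcal C$ from Proposition 7. A single edge is legal. By (C1), (C2) and invariance, there is a colour $c$ such that every single edge of colour $c$ belongs to $\mathcal C$.

For $e\in F$ and $J\subseteq F-e$, the definition of $m_h$, applied to $J\cup\{e\}$, gives
$$b\,e(J)\le a\bigl(v(J)-|V(J)\cap e|\bigr).$$
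So the vertices of $e$ form a free set in $F-e$. Starting from the edgeless graph on $V(F)$, we can therefore use (C3) to add all edges of $F$ in colour $c$. This contradicts (C1). Now apply (4). ∎

**Proof of Corollary 4.** The lower bound is the theorem of [6] quoted in the introduction. By Proposition 11, it remains to show that Builder wins the weak version with $d=\gamma_r(F)$. Suppose he does not, and take $\mathcal C$ from Proposition 7.

Put $F^-=F-e_0$, $\beta=1/m_2(F)$ and $t_i=1/\gamma_{r+1-i}(F)$. By definition,
$$v(H)-t_ie(H)\ge2-t_{i+1}\qquad(i<r,\ H\subseteq F,\ e(H)\ge1).\tag{5}$$
Since $F$ contains a cycle, $1\le m(F)\le m_2(F)\le2m(F)$. Induction gives $\gamma_j(F)\le m_2(F)$, and (5) for a single edge gives $t_i\le t_{i+1}$. Hence
$$\beta\le t_1\le\dots\le t_r\le\min(1,2\beta).\tag{6}$$

*Construction.* We define ordered graphs $D_i$, each with a root edge of *stage* $i$. Start with the root. For every $l<i$, attach a copy of $F^-$ by identifying the ends of $e_0$ with the ends of the root. Replace each edge $g$ of this copy by an order-isomorphic copy $D(g)$ of $D_l$ rooted at $g$. All other vertices are new. Finally, let $B$ be $F$ with each edge replaced in the same way by $D_r$.

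*Two reductions.* For a graph with nonnegative edge weights, let $\nu(U)$ be $|U|$ minus the total weight inside $U$. With all weights $t_1$, this is $\mu/a$ of the subgraph induced by $U$. Neither operation below increases $\nu(U)$, where $U$ is restricted to the remaining vertices.

1. Suppose a copy of $F^-$ with all weights $t_l$, where $l<r$, meets the rest only in its root pair. Delete its other vertices and add $t_{l+1}-t_l$ to the weight of that pair.
2. Suppose a copy of $F$ meets the rest only in one edge, and its other edges have weight at most $\beta$. Delete its vertices outside that edge.

For the first operation, if $U$ contains both roots, apply (5) with $e_0$ added. Otherwise use (5) and $2-t_{l+1}\ge1$. The second follows from the definition of $m_2$.

The first operation reduces $D_i$, with all weights $t_1$, to its root with weight $t_i$. It therefore reduces $B$ to $F$ with weights $t_r=1/m(F)$. Hence $B$ is legal.

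*Claim.* If $g$ has stage $l<r$, then its ends form a free set in the spanning subgraph of $B$ consisting of the edges of stage at most $l$ outside $D(g)$.

To prove this, give those edges weight $t_1$ and all other edges weight zero. Delete the non-root vertices of $D(g)$. Let $F'$ consist of the stage-$l$ copy of $F^-$ containing $g$, together with the edge $q$ to which that copy is attached. Apply the first operation to all other remaining attached copies of stage at most $l$, lowest stages first.

The edges of stage above $l$ now have weight at most $t_{l+1}-t_1\le\beta$. They form copies of $F$ glued along edges in a tree-like manner. The second operation, applied from the leaves towards $q$, therefore leaves only $F'$. There, $g$ has weight $0$, $q$ has weight $t_l-t_1$, and all other edges have weight $t_l$.

We need $\nu(U)\ge|U\cap g|$ for $U\subseteq V(F')$. Adding a vertex raises $\nu$ by at most one, so we may assume $g\subseteq U$. Let $H=F'[U]$. If $q\notin H$, then (1) and $t_l\le1/\gamma_2(F)$ give
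$$\nu(U)=v(H)-t_l(e(H)-1)\ge2.$$
If $q\in H$, then (5) and (6) give
$$\nu(U)=v(H)-t_le(H)+t_l+t_1\ge2-t_{l+1}+2\beta\ge2.$$
This proves the claim.

*Colouring.* We find distinct colours $c_1,\dots,c_{r-1}$ such that, for each $i<r$, the graph $D_i$ belongs to $\mathcal C$ when its stage-$l$ edges have colour $c_l$.

Suppose this holds below $i$. The graph $D_i$ minus its root edge is an edge-disjoint union of graphs $D(g)$ of lower stage. Start with the edgeless graph on the root pair and the ends of these edges $g$, and glue on the $D(g)$ in increasing order of stage. By the claim and (C3), the result lies in $\mathcal C$. By (C2), we can add the root in some colour $c_i$. By (C1), this colour differs from $c_1,\dots,c_{i-1}$.

The same gluing shows that $B$ without its stage-$r$ edges lies in $\mathcal C$. Add these edges one at a time using (C2). Each must avoid $c_1,\dots,c_{r-1}$, so all receive the remaining colour. They form a monochromatic $F$, contradicting (C1). ∎

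## References

1. Y. Alon, P. Morris, W. Samotij, *Two-round Ramsey games on random graphs*, arXiv, 2023.
2. J. Balogh, J. Butterfield, *Online Ramsey games for triangles in random graphs*, Discrete Math. 310 (2010).
3. M. Belfrage, T. Mütze, R. Spöhel, *Probabilistic one-player Ramsey games via deterministic two-player games*, SIAM J. Discrete Math. 26 (2012).
4. E. Friedgut, Y. Kohayakawa, V. Rödl, A. Ruciński, P. Tetali, *Ramsey games against a one-armed bandit*, Combin. Probab. Comput. 12 (2003).
5. H. A. Kierstead, G. Konjevod, *Coloring number and on-line Ramsey theory for graphs and hypergraphs*, Combinatorica 29 (2009).
6. M. Marciniszyn, R. Spöhel, A. Steger, *Online Ramsey games in random graphs*, Combin. Probab. Comput. 18 (2009).
7. M. Marciniszyn, R. Spöhel, A. Steger, *Upper bounds for online Ramsey games in random graphs*, Combin. Probab. Comput. 18 (2009).
8. T. Mütze, T. Rast, R. Spöhel, *Coloring random graphs online without creating monochromatic subgraphs*, Random Structures Algorithms 44 (2014).
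9. A. Noever, *Online Ramsey games for more than two colors*, Random Structures Algorithms 50 (2017).
10. V. Rödl, A. Ruciński, *Threshold functions for Ramsey properties*, J. Amer. Math. Soc. 8 (1995).
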